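\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
\textbf{A SHORT PROOF OF THE QUENCHED CONVERGENCE OF SUPERPROCESSES
AMONG POISSONIAN OBSTACLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V\'eber showed that super-Brownian motion killed on a Poisson cloud of
small balls converges, in the critical scaling, to a superprocess with
branching mechanism $u^2+\kappa(x)u$. The convergence holds in
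probability with respect to the obstacles, and almost surely when the
radii decrease fast enough. We give a short proof of this theorem, for
every dimension $d\geq 2$, every domain and every bounded measurable
density of obstacles. No estimate for the Wiener sausage is needed. The
randomness of the medium enters through a single second moment bound,
obtained from the Mecke formula, for the sum of the equilibrium
potentials of the obstacles. When $d\geq 3$, the assumption on the radii
is also weakened.
\end{abstract}

\section{Introduction}
\subsection{Superprocesses among small obstacles}
This note gives a new proof of the homogenization theorem of
\cite{VEB}, whose setting is as follows. Let $d\geq 2$, let $D$ be a
domain of $\R^d$ and let $c:\R^d\to[0,\infty)$ be bounded and
measurable. Put
$$
s_2(\e)=|\log\e|,\quad k_2=\pi,\qquad
s_d(\e)=\e^{2-d},\quad k_d=\frac{(d-2)\pi^{d/2}}{\Gamma(d/2)}
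\quad (d\geq 3).
$$
For $\e\in(0,\frac12)$, the obstacles form the closed set
$$
\Gamma_\e=\bigcup_{y\in\mathcal{P}^\e}\overline{B}(y,\e),
$$
where $\mathcal{P}^\e$ is a Poisson point process with intensity
$\Lambda_\e(dy)=s_d(\e)c(y)dy$. These point processes are defined under
one probability measure $\mathbf{P}$, with an arbitrary joint law, and a
realization of the whole family is an \emph{environment}. Given the
environment, $X^\e$ is the superprocess with branching mechanism $u^2$
whose spatial motion is Brownian motion killed on $D^c\cup\Gamma_\e$.
Its limit as $\e\to0$ is the superprocess $X^*$ with branching mechanism
$u^2+\kappa(x)u$, where $\kappa=k_dc$, whose spatial motion is Brownian
motion killed on $D^c$.

Let us describe the idea of the proof for a single Brownian particle
$\xi$, which first meets the obstacles at time $T_\e$. Let $V_\e$ be the
sum of the $1$-equilibrium potentials of the individual balls. At a
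given point, $V_\e$ is a sum over a Poisson process with small variance.
It is therefore close to its mean, which is close to the $1$-potential
$v$ of $\kappa$. At the point $\xi_{T_\e}$, the ball that has just been
hit contributes exactly $1$, and the Mecke formula shows that the other
balls still contribute about $v$. Up to time $T_\e$, the function
$V_\e-v$ thus acts along the path as the indicator of the obstacles.
Since $V_\e$ and $v$ are potentials, it follows that
$$
\ind_{\{T_\e\leq t\}}-\int_0^{t\wedge T_\e}\kappa(\xi_s)ds
$$
is almost a martingale, which says that the particle is killed at rate
$\kappa$ in the limit. Overlapping balls need no separate treatment, and
the argument is the same in all dimensions.

The problem for one particle has a long history, which includes the work
of Kac \cite{KAC}, Rauch and Taylor \cite{RT}, and Papanicolaou and
Varadhan \cite{PV}. Baxter, Chacon and Jain \cite{BCJ} recast it in terms
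of weak limits of stopping times, a point of view which frees it from
smoothness assumptions and which we adopt. Criteria for this mode of
convergence in terms of equilibrium measures are given in \cite{BNH}.
Superposing potentials centred at the holes is also a classical device.
It underlies Ozawa's point interaction approximation \cite{OZA} and the
correctors of Cioranescu and Murat \cite{CM}, which are constructed for
Poissonian holes in \cite{GHV} by separating isolated holes from
clusters. Our Proposition~\ref{one} is therefore a statement of a known
type. What we contribute is its short derivation from Lemma~\ref{key}.

For superprocesses, the theorem is due to V\'eber \cite{VEB}; an
analogue for branching Brownian motion among soft obstacles appears in
\cite{LGV}. The proof in \cite{VEB} follows Kac's method. It rests on
$L^2$ rates of convergence for integrals over the Wiener sausage, on
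bounds for intersections of sausages, on a separate hitting estimate in
the plane, and on a reduction to bounded domains. All of these are
avoided here, and so is the historical process. We do keep two ideas
from \cite{VEB}: the log-Laplace equations are compared by a Gronwall
argument, and tightness exploits the fact that killing can only remove
mass, through a fourth moment bound. No result of the papers just
discussed is used in our proofs.

\subsection{Statement of the result}
Set $\gamma_2(\e)=|\log\e|^{-1}$ and $\gamma_d(\e)=\e$ for $d\geq3$. We
fix a sequence $(\e_n)$ in $(0,\frac12)$ such that
\begin{equation}\label{sum}
\sum_n\gamma_d(\e_n)<\infty .
\end{equation}
For $d=2$ this is the assumption of \cite{VEB}. For $d\geq3$ it is
weaker than the assumption $\sum_n\e_n|\log\e_n|<\infty$ made there. Our
notation is the following.
\begin{itemize}
\item $\Mf(D)$ is the space of finite measures on $D$ with the weak
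topology, $\la\nu,f\ra=\int f\,d\nu$, $\lambda$ is Lebesgue measure and
$\|\cdot\|$ is the supremum norm.
\item Under $\rP_x$, $\xi$ is a Brownian motion started at $x$, with
completed natural filtration $(\mathcal{F}_t)$. Its entrance times in
$D^c$ and $\Gamma_\e$ are $T^D$ and $T_\e$, and
$A_t=\int_0^t\kappa(\xi_s)ds$.
\item $Q^0_t$ is the heat semigroup, with density $p_t$, and for
$x\in\R^d$,
$$
Q^\e_tf(x)=\rE_x\big[f(\xi_t)\ind_{\{t<T^D\wedge T_\e\}}\big],\qquad
Q^*_tf(x)=\rE_x\big[f(\xi_t)\ind_{\{t<T^D\}}e^{-A_t}\big].
$$
\item Under $\mathbb{P}_\mu$, $X^*$ starts from $\mu$, and $X^\e$ from
the restriction of $\mu$ to $D\setminus\Gamma_\e$. Their laws are
$\mathbb{P}^*_\mu$ and $\mathbb{P}^\e_\mu$. An index $(n)$ stands for
$\e_n$.
\end{itemize}

Only the defining properties of superprocesses will be needed (see
\cite{FIT} or Chapters 2 and 5 of \cite{LI}). Let $(X,Q)$ be either
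$(X^\e,Q^\e)$ or $(X^*,Q^*)$. Then $X$ is a Markov process with
right-continuous paths in $\Mf(D)$, and for every bounded Borel $f\geq0$,
\begin{equation}\label{laplace}
\mathbb{E}_\mu\big[e^{-\la X_t,f\ra}\big]=e^{-\la\mu,U_tf\ra},\qquad
U_tf+\int_0^tQ_{t-s}\big((U_sf)^2\big)ds=Q_tf .
\end{equation}
The integral equation has a unique solution which is bounded on bounded
time intervals, and $0\leq U_tf\leq\|f\|$. For $X^*$, the linear term of
the branching mechanism has been absorbed in $Q^*$ by the Feynman--Kac
formula.

\begin{theo}\label{main}
Let $\mu\in\Mf(D)$ and assume (\ref{sum}). For $\mathbf{P}$-almost every
environment, $\mathbb{P}^{(n)}_\mu$ converges weakly to
$\mathbb{P}^*_\mu$ on the Skorokhod space $D_{\Mf(D)}[0,\infty)$.
\end{theo}

\begin{coro}\label{cor}
Let $\mu\in\Mf(D)$. As $\e\to0$, the Prohorov distance between
$\mathbb{P}^\e_\mu$ and $\mathbb{P}^*_\mu$ tends to $0$ in
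$\mathbf{P}$-probability.
\end{coro}

Section 2 deals with one particle, and contains the only computation
involving the law of the obstacles. The environment is then frozen. We
identify the limit of the finite-dimensional distributions in Section 3,
prove tightness in Section 4 and conclude in Section 5. The measure $\mu$
is fixed throughout.

\section{An estimate for the potential of the obstacles}
\begin{prop}\label{one}
For $\mathbf{P}$-almost every environment, there is a Borel set
$G\subset\R^d$ with $\lambda(G^c)=\mu(G^c)=0$ such that, for every
$x\in G$, every $t\geq0$ and every bounded measurable functional $F$ of
$\xi$,
\begin{equation}\label{stable}
\lim_{n\to\infty}\rE_x\big[F\,\ind_{\{t<T_{(n)}\}}\big]
=\rE_x\big[F\,e^{-A_t}\big].
\end{equation}
\end{prop}

In this section, $C$ denotes constants depending only on $d$ and
$\|c\|$. Recall that the kernel $g(z)=\int_0^\infty e^{-t}p_t(z)dt$ is
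integrable, is a decreasing function of $|z|$, and solves
$\frac12\Delta g=g$ away from the origin. Writing $g(\e)$ for its value
at $|z|=\e$, one has $s_d(\e)/g(\e)\to k_d$ as $\e\to0$. Let $\tau_y$ be
the entrance time of $\xi$ in $\overline{B}(y,\e)$. By It\^o's formula
and optional stopping,
$$
\rE_z\big[e^{-\tau_y}\big]=h_\e(z-y),\qquad\mbox{where}\quad
h_\e=1\wedge\frac{g}{g(\e)} .
$$
Define
$$
V_\e(z)=\sum_{y\in\mathcal{P}^\e}h_\e(z-y),\qquad
\overline{V}_\e(z)=\mathbf{E}[V_\e(z)]=\int h_\e(z-y)\Lambda_\e(dy),
\qquad W_\e=V_\e-\overline{V}_\e,
$$
and
$$
v(z)=\int g(z-y)\kappa(y)dy
=\rE_z\Big[\int_0^\infty e^{-s}\kappa(\xi_s)ds\Big].
$$
We have $s_d(\e)h_\e\leq Cg$, and $s_d(\e)h_\e\to k_dg$ away from the
origin. Hence $\overline{V}_\e\leq C$ and, by dominated convergence,
\begin{equation}\label{bias}
\|\overline{V}_\e-v\|\leq\|c\|\int|s_d(\e)h_\e-k_dg|\,d\lambda
\longrightarrow0\qquad\mbox{as }\e\to0.
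\end{equation}
No rate is needed in (\ref{bias}), since it does not involve the
environment. The random part of the error is measured by
$$
\eta_\e(x,t)=\ind_{\Gamma_\e}(x)+\rE_x\Big[e^{-(t\wedge T_\e)}
\big(W_\e(\xi_{t\wedge T_\e})-\ind_{\{T_\e\leq t\}}\big)^2\Big].
$$

\begin{lemm}\label{key}
For all $x\in\R^d$, $t\geq0$ and $\e\in(0,\frac12)$, we have
$\mathbf{E}[\eta_\e(x,t)]\leq C\gamma_d(\e)$.
\end{lemm}

The lemma is proved at the end of the section, after we have used it.

\paragraph{Proof of Proposition \ref{one}:}
Let $G$ be the set of all $x$ such that $\sum_n\eta_{(n)}(x,t)<\infty$
for every rational $t\geq0$. By Lemma~\ref{key} and (\ref{sum}), each
given $x$ belongs to $G$ almost surely. By Fubini's theorem,
$(\lambda+\mu)(G^c)=0$ almost surely. Fix such an environment and a point
$x\in G$. Taking $t=0$, we see that $V_{(n)}(x)<\infty$ for all $n$, and
that $x\notin\Gamma_{(n)}$ for all large $n$.

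Write $T=T_{(n)}$. Since $T\leq\tau_y$ for every
$y\in\mathcal{P}^{(n)}$, the strong Markov property shows that the
martingale
$$
M^n_t=\rE_x\Big[\sum_{y\in\mathcal{P}^{(n)}}e^{-\tau_y}
-\int_0^\infty e^{-s}\kappa(\xi_s)ds\ \Big|\ \mathcal{F}_{t\wedge T}\Big]
$$
is equal to
$$
e^{-(t\wedge T)}(V_{(n)}-v)(\xi_{t\wedge T})
-\int_0^{t\wedge T}e^{-s}\kappa(\xi_s)ds .
$$
Consider the random signed measure
$\rho_n(ds)=\delta_T(ds)-\ind_{\{s<T\}}\kappa(\xi_s)ds$ on $[0,\infty)$,
with $\delta_\infty=0$. For rational $t$, the Cauchy--Schwarz inequality
and (\ref{bias}) give
$$
\rE_x\Big[\Big|M^n_t-\int_{[0,t]}e^{-s}\rho_n(ds)\Big|\Big]
\leq\eta_{(n)}(x,t)^{1/2}+\|\overline{V}_{(n)}-v\|\longrightarrow0 .
$$
Consequently, if $a<b$ are rational and $\Theta$ is bounded and
$\mathcal{F}_a$-measurable,
\begin{equation}\label{step}
\rE_x\Big[\Theta\int_{(a,b]}e^{-s}\rho_n(ds)\Big]\longrightarrow0 .
\end{equation}

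Fix a rational $t$. We claim that for every bounded continuous adapted
process $(\theta_s)_{0\leq s\leq t}$,
\begin{equation}\label{comp}
\rE_x\Big[\int_{[0,t]}\theta_s\,\rho_n(ds)\Big]\longrightarrow0 .
\end{equation}
Indeed, $\rho_n(\{0\})=0$ for large $n$. Freeze $e^s\theta_s$ at the left
endpoint of each interval $(jt/k,(j+1)t/k]$, $0\leq j<k$. The expectation
then becomes a sum of $k$ terms of the form (\ref{step}). Since
$|\rho_n|([0,t])\leq1+t\|\kappa\|$, the error is at most $1+t\|\kappa\|$
times the expected modulus of continuity of $e^s\theta_s$ at scale $t/k$.
This bound does not depend on $n$ and tends to $0$ as $k\to\infty$, which
proves the claim.

Now take $\theta_s=e^{A_s}\rE_x[Fe^{-A_t}\,|\,\mathcal{F}_s]$. This
process has a continuous version, because all martingales of the Brownian
filtration do \cite[Section V.3]{RY}. By optional stopping for the atom
of $\rho_n$, and Fubini's theorem for its density, the expectation in
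(\ref{comp}) equals
$\rE_x[Fe^{-A_t}\int_{[0,t]}e^{A_s}\rho_n(ds)]$. Moreover,
$$
\int_{[0,t]}e^{A_s}\rho_n(ds)
=e^{A_T}\ind_{\{T\leq t\}}-\big(e^{A_{t\wedge T}}-1\big)
=1-e^{A_t}\ind_{\{t<T\}} .
$$
So (\ref{comp}) is precisely (\ref{stable}). Finally, for $F\geq0$ the
expectations in (\ref{stable}) are monotone in $t$ and the right-hand
side is continuous. The convergence therefore extends from rational $t$
to all $t\geq0$. \hfill$\Box$

\paragraph{Proof of Lemma \ref{key}:}
Put $\sigma=\|c\|s_d(\e)\int h_\e^2\,d\lambda$. The variance formula for
Poisson sums, and the fact that $h_\e=1$ on $\overline{B}(0,\e)$, give for
every $z\in\R^d$
\begin{equation}\label{var}
\mathbf{E}\big[W_\e(z)^2\big]=\int h_\e(z-y)^2\Lambda_\e(dy)\leq\sigma,
\qquad
\mathbf{P}[z\in\Gamma_\e]\leq\Lambda_\e\big(\overline{B}(z,\e)\big)\leq\sigma .
\end{equation}
If $T_\e$ is finite, it is equal to $\tau_y$ for some
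$y\in\mathcal{P}^\e$. Hence
$$
\eta_\e(x,t)\leq\ind_{\Gamma_\e}(x)+\rE_x\big[W_\e(\xi_t)^2\big]
+\rE_x\Big[\sum_{y\in\mathcal{P}^\e}e^{-\tau_y}
\big(W_\e(\xi_{\tau_y})-1\big)^2\Big],
$$
where terms with $\tau_y=\infty$ are zero. By (\ref{var}), each of the
first two terms has mean at most $\sigma$. For the third, we fix the path
$\xi$ and use the Mecke formula \cite[Theorem 4.1]{LP}: for measurable
$H\geq0$,
$$
\mathbf{E}\Big[\sum_{y\in\mathcal{P}^\e}H(y,\mathcal{P}^\e)\Big]
=\int\mathbf{E}\big[H(y,\mathcal{P}^\e\cup\{y\})\big]\Lambda_\e(dy).
$$
Adding the point $y$ to $\mathcal{P}^\e$ increases $W_\e(\xi_{\tau_y})$
by $h_\e(\xi_{\tau_y}-y)=1$. The mean of the third term is therefore
$$
\rE_x\Big[\int e^{-\tau_y}\,\mathbf{E}\big[W_\e(\xi_{\tau_y})^2\big]
\Lambda_\e(dy)\Big]\leq\sigma\overline{V}_\e(x)\leq C\sigma .
$$
It remains to bound $\sigma$. Let $q=2$ if $d=2$ and $q=\frac{d-1}{d-2}$
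if $d\geq3$. Near the origin, $g^q$ is of order $(\log|z|)^2$ in the
first case and $|z|^{1-d}$ in the second, so $g^q$ is integrable. Since
$h_\e\leq1$ and $q\leq2$, we have $h_\e^2\leq h_\e^q\leq(Cg/s_d(\e))^q$.
Thus $\sigma\leq Cs_d(\e)^{1-q}=C\gamma_d(\e)$. \hfill$\Box$

\section{Convergence of the finite-dimensional distributions of $X^{(n)}$}
\begin{defi}
An environment is \emph{good} if the conclusion of Proposition~\ref{one}
holds for it.
\end{defi}

In Sections 3 and 4 we work in a fixed good environment. Choosing
$F=f(\xi_t)\ind_{\{t<T^D\}}$ in (\ref{stable}), we get for every bounded
Borel function $f$
\begin{equation}\label{semi}
Q^{(n)}_tf(x)\longrightarrow Q^*_tf(x)\qquad(x\in G,\ t\geq0).
\end{equation}
Note that no property of $\partial D$ is involved.

\begin{prop}\label{fdd}
Let $0\leq t_1\leq\cdots\leq t_p$, and let $f_1,\ldots,f_p$ be bounded
nonnegative Borel functions. Under $\mathbb{P}_\mu$, the vector
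$(\la X^{(n)}_{t_i},f_i\ra)_{i\leq p}$ converges in law to
$(\la X^*_{t_i},f_i\ra)_{i\leq p}$.
\end{prop}

\paragraph{Proof of Proposition \ref{fdd}:}
We first show that if $\varphi_n,\varphi$ are Borel functions with values
in $[0,K]$ and $\varphi_n\to\varphi$ on $G$, then
\begin{equation}\label{nonlin}
U^{(n)}_t\varphi_n\longrightarrow U^*_t\varphi\quad\mbox{on }G,
\mbox{ for every }t\geq0 .
\end{equation}
Write $u^n_t=U^{(n)}_t\varphi_n$, $u_t=U^*_t\varphi$ and
$b_t=\limsup_n|u^n_t-u_t|\leq K$. Subtracting the two equations
(\ref{laplace}) and using $Q^{(n)}\leq Q^0$, we obtain
\begin{align*}
|u^n_t-u_t|\leq{}&Q^0_t|\varphi_n-\varphi|+|(Q^{(n)}_t-Q^*_t)\varphi|
+\int_0^t\big|(Q^{(n)}_{t-s}-Q^*_{t-s})(u_s^2)\big|ds\\
&+2K\int_0^tQ^0_{t-s}|u^n_s-u_s|\,ds .
\end{align*}
On $G$, the first three terms tend to $0$, by (\ref{semi}), dominated
convergence and $\lambda(G^c)=0$. By Fatou's lemma,
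$b_t\leq2K\int_0^tQ^0_{t-s}b_s\,ds$ on $G$. Since the kernels $Q^0_r$,
$r>0$, do not charge $G^c$, induction gives $b_t\leq K(2Kt)^j/j!$ on $G$
for every $j$. This proves (\ref{nonlin}).

By the Markov property, for each of our superprocesses,
$\mathbb{E}_\mu[\exp(-\sum_i\la X_{t_i},f_i\ra)]$ is equal to
$$
\exp\Big(-\Big\la\mu,U_{t_1}\big(f_1+U_{t_2-t_1}(f_2+\cdots
+U_{t_p-t_{p-1}}f_p)\big)\Big\ra\Big).
$$
Applying (\ref{nonlin}) $p$ times and using $\mu(G^c)=0$, we see that
these quantities converge. As each $f_i$ may be multiplied by any
nonnegative constant, this is the convergence of the joint Laplace
transforms. \hfill$\Box$

\section{Tightness of the sequence $X^{(n)}$}
Let $\phi:\R^d\to[0,1]$ be either the constant $1$ or a $C^2$ function
with compact support.

\begin{prop}\label{tight}
The processes $\la X^{(n)},\phi\ra$ and $\la X^*,\phi\ra$ have continuous
paths $\mathbb{P}_\mu$-a.s., and the laws of $\la X^{(n)},\phi\ra$,
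$n\geq1$, are tight in $C([0,\infty),\R)$.
\end{prop}

We compare the modulus of continuity of the superprocess with that of the
survival probability of one particle. Fix an integer $L\geq1$, let
$(X,Q)$ be any of the pairs $(X^{(n)},Q^{(n)})$ or $(X^*,Q^*)$, and put
$Y_t=\la X_t,\phi\ra$. Define
$$
w(\delta)=\sup_{s,t\leq L,\ |t-s|\leq\delta}|Y_t-Y_s|,\qquad
q_\delta(x)=\sup_{0\leq r\leq L}\big(Q_r1(x)-Q_{r+\delta}1(x)\big).
$$
The finite measure $\bar\mu=\mu+\int_0^L\mu Q^0_s\,ds$ is carried by $G$.

\begin{lemm}\label{modulus}
There is a constant $C$, depending only on $L$, $\phi$ and
$\la\mu,1\ra$, such that for $\delta=2^{-k}$, $k\geq0$,
$$
\mathbb{E}_\mu[w(\delta)]\leq
C\big(\delta^{1/4}+\la\bar\mu,q_\delta\ra^{1/2}\big).
$$
\end{lemm}

\paragraph{Proof of Proposition \ref{tight}:}
The entrance time $\tau$ of $\xi$ in a closed set has no atom at any
$t>0$. To see this, choose $r\in(0,t)$ which is not an atom of $\tau$
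when $\xi_0$ is a standard Gaussian vector. Then $\rP_y[\tau=r]=0$ for
almost every $y$, so that
$\rP_x[\tau=t]\leq\int p_{t-r}(y-x)\rP_y[\tau=r]dy=0$.

It follows that $r\mapsto Q_r1(x)$ is continuous, and so $q_\delta\to0$
pointwise as $\delta\to0$, for each of our semigroups. By
Lemma~\ref{modulus} and dominated convergence, $w(\delta)$ decreases to
$0$ almost surely. Since $L$ is arbitrary, the paths are continuous.

For $x\in G$, the monotone functions $r\mapsto Q^{(n)}_r1(x)$ converge
pointwise to a continuous limit by (\ref{semi}), hence uniformly on
$[0,L+1]$. Thus $q^{(n)}_\delta\to q^*_\delta$ on $G$, and
$$
\limsup_{n\to\infty}\mathbb{E}_\mu\big[w^{(n)}(\delta)\big]\leq
C\big(\delta^{1/4}+\la\bar\mu,q^*_\delta\ra^{1/2}\big).
$$
The right-hand side tends to $0$ with $\delta$. As
$0\leq\la X^{(n)}_0,\phi\ra\leq\la\mu,1\ra$, this is the usual criterion
for tightness in spaces of continuous functions
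\cite[Theorem 7.3]{BIL}. \hfill$\Box$

\paragraph{Proof of Lemma \ref{modulus}:}
We start with the standard moment formulas. For $0\leq f\leq1$, put
$$
m_1(t)=Q_tf,\qquad
m_j(t)=\sum_{i=1}^{j-1}\int_0^tQ_{t-s}\big(m_i(s)m_{j-i}(s)\big)ds
\quad(j\geq2).
$$
By induction, $0\leq m_j(t)\leq t^{j-1}$. For small $\alpha>0$, the series
$\sum_j(-1)^{j-1}\alpha^jm_j(t)$ solves the equation defining
$U_t(\alpha f)$. So the $j$-th cumulant of $\la X_t,f\ra$ under
$\mathbb{P}_\nu$ is $j!\,\la\nu,m_j(t)\ra$. In particular,
\begin{align}
\mathbb{E}_\nu\big[\la X_t,f\ra^2\big]
&=\la\nu,Q_tf\ra^2+2\int_0^t\big\la\nu,Q_s\big((Q_{t-s}f)^2\big)\big\ra ds,
\label{m2}\\
\mathbb{E}_\nu\big[(\la X_t,f\ra-\la\nu,Q_tf\ra)^4\big]
&\leq24t^3\la\nu,1\ra+12t^2\la\nu,1\ra^2 .\label{m4}
\end{align}

For $s\leq L$ and $0<u\leq1$, set
$$
R(s,u)=\big(Y_{s+u}-\la X_s,Q_u\phi\ra\big)+\la X_s,Q^0_u\phi-\phi\ra .
$$
By (\ref{m4}), $\mathbb{E}_\mu[\la X_s,1\ra^4]\leq C$. Applying
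(\ref{m4}) again after the Markov property at time $s$, and using
$\|Q^0_u\phi-\phi\|\leq u\|\Delta\phi\|/2$, we get
$\mathbb{E}_\mu[R(s,u)^4]\leq Cu^2$. Therefore the variable
$$
S=\sum_{j\geq k}\ \max_{0\leq i<L2^j}\big|R(i2^{-j},2^{-j})\big|
$$
satisfies
$\mathbb{E}_\mu[S]\leq\sum_{j\geq k}(L2^j\cdot C2^{-2j})^{1/4}
\leq C\delta^{1/4}$.

Next, $Y_{s+u}-Y_s=R(s,u)-\la X_s,Q^0_u\phi-Q_u\phi\ra$ and
$0\leq Q^0_u\phi-Q_u\phi\leq1-Q_u1$, so that
\begin{equation}\label{sandwich}
R(s,u)-\la X_s,1-Q_u1\ra\ \leq\ Y_{s+u}-Y_s\ \leq\ R(s,u).
\end{equation}
Let $t_i=i\delta$ for $0\leq i\leq L/\delta$, and let $f=1-Q_\delta1$. If
$t\in[t_i,t_{i+1}]$ is dyadic, each of $[t_i,t]$ and $[t,t_{i+1}]$ splits
into dyadic intervals of distinct lengths $2^{-j}$, $j\geq k$. The upper
bound in (\ref{sandwich}) then gives
$$
Y_{t_{i+1}}-S\leq Y_t\leq Y_{t_i}+S,
$$
and by right-continuity this holds for all $t\in[t_i,t_{i+1}]$. The lower
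bound in (\ref{sandwich}), used only at scale $\delta$, gives
$Y_{t_i}-Y_{t_{i+1}}\leq S+\la X_{t_i},f\ra$. Hence the oscillation of
$Y$ on $[t_i,t_{i+1}]$ is at most $3S+\la X_{t_i},f\ra$, and
$$
w(\delta)\leq6S+2\max_i\la X_{t_i},f\ra .
$$

Finally, $Q_rf=Q_r1-Q_{r+\delta}1$. For fixed $s\in[0,L]$, the functions
$Q_{t_i-s}f$, $t_i\geq s$, thus lie between $0$ and $q_\delta$, and their
sum telescopes and is at most $1$. It follows that
$\sum_{i:\,t_i\geq s}(Q_{t_i-s}f)^2\leq q_\delta$. Summing (\ref{m2})
over $i$, with the Cauchy--Schwarz inequality for the first term, we find
\begin{align*}
\mathbb{E}_\mu\Big[\max_i\la X_{t_i},f\ra^2\Big]
&\leq\sum_i\mathbb{E}_\mu\big[\la X_{t_i},f\ra^2\big]\\
&\leq\la\mu,1\ra\la\mu,q_\delta\ra+2\int_0^L\la\mu,Q^0_sq_\delta\ra ds
\leq C\la\bar\mu,q_\delta\ra .
\end{align*}
The lemma follows. \hfill$\Box$

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
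\paragraph{Proof of Theorem \ref{main}:}
By Proposition~\ref{one}, it suffices to consider a good environment. Let
$\phi_0=1$, and let $\phi_1,\phi_2,\ldots$ be $C^2$ functions with values
in $[0,1]$ and compact support in $D$, whose linear span is uniformly
dense in $C_c(D)$. Vague convergence together with convergence of the
total mass is equivalent to weak convergence. So the map
$\Phi(\nu)=(\la\nu,\phi_j\ra)_{j\geq0}$ is a homeomorphism from $\Mf(D)$
onto its image in $\R^{\mathbb{N}}$, and it identifies
$C([0,\infty),\Mf(D))$ with a subspace of
$C([0,\infty),\R)^{\mathbb{N}}$.

By Proposition~\ref{tight}, $X^*$ and all the $X^{(n)}$ have their paths
in this subspace. The laws of $\Phi(X^{(n)})$ are tight in the product
space, because each coordinate is tight, and by Proposition~\ref{fdd}
they converge to the law of $\Phi(X^*)$. By the portmanteau theorem, the
convergence also holds in the subspace. Thus $X^{(n)}$ converges in law
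to $X^*$ in $C([0,\infty),\Mf(D))$, and a fortiori in
$D_{\Mf(D)}[0,\infty)$. \hfill$\Box$

\paragraph{Proof of Corollary \ref{cor}:}
Every sequence of radii tending to $0$ has a subsequence satisfying
(\ref{sum}). Along it, the Prohorov distance tends to $0$ almost surely
by Theorem~\ref{main}. This implies convergence in probability.
\hfill$\Box$

\begin{rema}
For $d\geq3$, the same proof works under the condition
$\sum_n\e_n^2<\infty$. Indeed,
$h_\e(z)\leq1\wedge(\e/|z|)^{d-2}$, so that
$s_d(\e)\int h_\e^4\,d\lambda\leq C\e^2$ and
$$
\mathbf{E}\big[W_\e(z)^4\big]=\int h_\e(z-y)^4\Lambda_\e(dy)
+3\,\mathbf{E}\big[W_\e(z)^2\big]^2\leq C\e^2 .
$$
Also $\mathbf{P}[z\in\Gamma_\e]\leq C\e^2$. If the square in the
definition of $\eta_\e$ is replaced by a fourth power, the proof of
Lemma~\ref{key} gives $\mathbf{E}[\eta_\e(x,t)]\leq C\e^2$, and the only
other change is that $\eta_{(n)}^{1/2}$ becomes $\eta_{(n)}^{1/4}$ in the
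proof of Proposition~\ref{one}. This condition cannot be weakened in
general. Suppose that $c=1$, $\mu=\delta_x$, the $\mathcal{P}^{(n)}$ are
independent and $\sum_n\e_n^2=\infty$. By the Borel--Cantelli lemma,
almost surely $x\in\Gamma_{(n)}$ for infinitely many $n$, and $X^{(n)}$
vanishes identically for these $n$.
\end{rema}

\end{document}
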